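\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pmk}{\mathcal{P}^-_{k}}
\newcommand{\Ppk}{\mathcal{P}^+_{k}}
\newcommand{\Hk}{\mathcal{H}^k}
\newcommand{\Vk}{\mathcal{V}_k}
\newcommand{\Mk}{\mathcal{M}_k}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Faber-Krahn inequalities for the truncated Laplacian]{Faber-Krahn inequalities, direct and reversed, for the truncated Laplacian}
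\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the principal eigenvalue of the sum of the $k$ largest eigenvalues of the Hessian in $\RN$, for $2\leq k<N$. We bound it from below in terms of the $k$-dimensional Hausdorff measure, and even of the mean measure of the $k$-dimensional projections, with a constant which is optimal up to an absolute factor. This proves a conjecture of Bessa, Jorge and Mari, and we also prove their conjecture on the spectrum of bounded submanifolds. When the volume is fixed instead, the inequality is reversed. Among convex domains the ball is a strict local maximizer for every $k<N$, and in large dimension it is asymptotically a global one, apart from exponentially long domains.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\lambda_1(X)\leq\cdots\leq\lambda_N(X)$ be the eigenvalues of a symmetric matrix $X$, and let $\mu_k^+(\Omega)$ be the principal eigenvalue of the problem
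$$
\left\{\begin{array}{rl}
\lambda_{N-k+1}(D^2\phi)+\cdots+\lambda_N(D^2\phi)+\mu\phi=0 & \mbox{in }\Omega\subset\RN\\
\phi=0 & \mbox{on }\partial\Omega.
\end{array}\right.
$$
For $k=N$ the operator is the Laplacian, and by the Faber-Krahn inequality the ball minimizes the eigenvalue at fixed volume. For $k=1$ Birindelli, Galise and Ishii \cite{BGI2} found, by an explicit computation in rectangles, that symmetry has the opposite effect. Parini, Rossi and Salort \cite{PRS} then proved that the ball maximizes $\mu_1^+$ among convex domains of given volume.

We show that for all the intermediate values $2\leq k\leq N-1$ the two phenomena coexist. Which one is seen depends on how the size of a set is measured. Our main result is a Faber-Krahn inequality.
\begin{quote}
\lq\lq\emph{Up to an absolute factor, the flat $k$-dimensional disc has the {\bf smallest} eigenvalue $\mu_k^+$ among compact sets of given $k$-dimensional measure.}\rq\rq
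\end{quote}
The second one is a reversed inequality, and it holds even if a single eigenvalue of the Hessian is dropped from the Laplacian.
\begin{quote}
\lq\lq\emph{For every $k<N$, the ball has the {\bf largest} eigenvalue $\mu_k^+$ among the nearby convex domains of the same volume.}\rq\rq
\end{quote}

The operators
$$
\Pmk(X)=\sum_{i=1}^k\lambda_i(X),\qquad \Ppk(X)=\sum_{i=N-k+1}^N\lambda_i(X)
$$
are known as truncated Laplacians. They come from the study of partially positive curvature \cite{Sha,Wu} and of the mean curvature flow in higher codimension \cite{AS}, and they are model examples in the Dirichlet theory of Harvey and Lawson \cite{HL}. For maximum principles and existence results we refer to \cite{BGI1,BGI3}, and for the interior Lipschitz regularity of solutions to the recent work of Caneti and Ferrari \cite{CF}.

The eigenvalue is defined as in \cite{BNV,BGI1}, without reference to an eigenfunction. We allow a first order term of size $h\geq0$ and set
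$$
\mu_{k,h}^+(\Omega)=\sup\left\{\mu\,:\,\exists\,\phi>0,\ \Ppk(D^2\phi)+h|D\phi|+\mu\phi\leq0\ \mbox{in }\Omega\right\},
$$
where $\phi$ is lower semicontinuous and the inequality holds in the viscosity sense. We write $\mu_k^+=\mu_{k,0}^+$. For a compact set $E$, $\mu_{k,h}^+(E)$ is the supremum of $\mu_{k,h}^+(\Omega)$ over the open sets $\Omega\supset E$.

\medskip
We first discuss lower bounds. The volume gives none if $k<N$, because a very thin domain may contain a large $k$-dimensional disc. Bessa, Jorge and Mari \cite{BJM2} conjectured that the right inequality is
\begin{equation}\label{conj}
\mu_{k,h}^+(E)\geq C\,\Hk(E)^{-\frac2k}\qquad\text{if $\diam E<R$ and $hR<k$},
\end{equation}
with $C$ depending on $N$, $k$, $hR$ and an upper bound for the Hausdorff measure $\Hk(E)$. By adding up radial barriers they obtained an estimate in terms of $\mathcal H^2(E)$ for all $k\geq3$, and in terms of the Hausdorff measure with gauge $t^2|\log t|$ for $k=2$. They also pointed out an obstacle, the lack of an Alexandrov-Bakelman-Pucci estimate adapted to $\mathcal P^\pm_k$.

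We prove such an estimate in Corollary \ref{ABP}, and we prove \eqref{conj} in Theorem \ref{FK}, with $C$ depending only on $k$ and $hR$. For $h=0$ the result is
\begin{equation}\label{introFK}
\mu_k^+(E)\geq\frac{k^2}{64}\left(\frac{\omega_k}{\Vk(E)}\right)^{\frac2k}\geq\frac{k^2}{64}\left(\frac{\omega_k}{\Hk(E)}\right)^{\frac2k}.
\end{equation}
Here $\omega_k$ is the volume of the unit ball of $\R^k$, and $\Vk(E)$ is the normalized mean measure of the projections of $E$ on $k$-planes. Unlike $\Hk$, this quantity is finite on bounded open sets. For a convex domain it is the $k$-th intrinsic volume, which is half the perimeter if $k=N-1$. The constant in \eqref{introFK} is within a factor $96$ of the best one, for all $k$ and $N$.

In the proof we solve a Monge-Amp\`ere equation on every projection of $E$ and average the solutions. The idea of transporting projections and averaging over planes was used by Castillon \cite{C} for the Sobolev inequality on a smooth submanifold. In our setting there are no tangent planes, and the point is that the average is a single convex function whose trace is large on all $k$-planes at once.

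\medskip
The motivation for \eqref{conj} was a question of Yau on the spectrum of bounded complete minimal surfaces, see \cite{BJM1}. A second conjecture of \cite{BJM2} says that a bounded $k$-dimensional submanifold with small mean curvature has discrete spectrum if its limit set is $\Hk$-null, except possibly for a part lying on a suitably $k$-convex boundary. As observed there, the last case does not seem to follow from \eqref{conj}. Since our barriers are globally convex, we can prove the whole conjecture (Theorem \ref{spectrum}), and the mean curvature only needs to be bounded.

\medskip
We turn to upper bounds at fixed volume, the problem raised in \cite{BGI2}. To our knowledge it has been studied only for $k=1$, where one can restrict to a longest segment \cite{PRS}. For $k\geq2$ a thin cylinder has an arbitrarily large eigenvalue, so the ball is not a global maximizer. Nevertheless, if $\Omega$ is convex, $|\Omega|=|B_r|$ and the Fraenkel asymmetry $\cA$ of $\Omega$ is small, Theorem \ref{local} gives
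$$
\mu_k^+(\Omega)\leq\left(1-c\,\frac{\cA}{|\log\cA|}\right)\mu_k^+(B_r).
$$
Thus the eigenvalue decreases almost linearly, while that of the Laplacian increases quadratically \cite{BDV}. For an arbitrary convex domain, lying within distance $R$ of its centroid, Theorem \ref{global} gives
$$
\mu_k^+(\Omega)\leq\left(\frac Rr\right)^{\gamma}\mu_k^+(B_r),
$$
where $\gamma\sim3(k-1)/N$ as $N\to\infty$, and equality holds only for balls. From this we deduce that the reversed inequality holds up to a factor $1+O(1/N)$ whenever $\diam\Omega\leq2r\tau^N$ and $\tau$ is below an explicit and optimal threshold (Theorem \ref{highdim}).

These upper bounds rest on the fact that $\mu_k^+$, although not variational, lies below the Rayleigh quotient of every stationary $k$-dimensional cone. For smooth submanifolds this kind of comparison is the one used in \cite{BJM2}. We use diffuse cones, built from the Newton tensors of convex bodies.

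Three questions remain open: the best constant in \eqref{introFK}, whether the logarithm is needed in Theorem \ref{local}, and whether the factor $1+O(1/N)$ can be dropped for large $N$.

\medskip
Section \ref{prel} collects notation and two lemmas. The lower bounds are proved in Section \ref{super} and the reversed inequalities in Section \ref{cones}; these two sections are independent. Section \ref{appl} contains the application to submanifolds.

\section{Preliminaries}\label{prel}

Unless otherwise stated, $2\leq k\leq N-1$. We write $X:Y=\tr(XY)$, and $\Mk$ is the set of the symmetric matrices $A$ with $0\leq A\leq I$ and $\tr A=k$. Then
\begin{equation}\label{repr}
\Ppk(X)=\max_{A\in\Mk}A:X,\qquad \Pmk(X)=-\Ppk(-X)=\min_Q\tr(Q^{\mathsf T}XQ),
\end{equation}
where $Q$ ranges over the \emph{frames}, i.e. the $N\times k$ matrices with $Q^{\mathsf T}Q=I$. The eigenvalue $\mu_k^+$ is nonincreasing with respect to inclusion and homogeneous of degree $-2$ under dilations.

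For $k\geq1$ let $\Lambda_k$ be the first Dirichlet eigenvalue of the Laplacian in the unit ball of $\R^k$, and let $J_k(|x|)$ be the eigenfunction with $J_k(0)=1$. The sequence $\Lambda_k$ is strictly increasing. As shown in \cite[Section 1]{BGI2}, one has $J_k'(t)/t\leq\min\{J_k''(t),0\}$ and
$$
\mu_k^+(B_r)=\Lambda_k r^{-2}.
$$
Let $0\leq i<k$ and $x=(x',x'')\in\R^{N-i}\times\R^i$. By the same inequality, $\phi(x)=J_{k-i}(|x'|)$ solves $\Ppk(D^2\phi)+\Lambda_{k-i}\phi=0$ for $|x'|<1$. Hence
\begin{equation}\label{cyl}
\mu_k^+(\Omega)\geq\Lambda_{k-i}\,\rho^{-2}\qquad\text{if }\Omega\subset\{|x'|<\rho\}.
\end{equation}

\begin{lemma}\label{smooth}
Let $0\leq\mu<\mu_k^+(\Omega)$ and $\Omega'\Subset\Omega$. There is a smooth $\phi>0$ such that $A:D^2\phi+\mu\phi\leq0$ in $\Omega'$ for all $A\in\Mk$.
\end{lemma}

\begin{proof}
Let $\phi_0>0$ be a viscosity supersolution for the value $\mu$, and let $A\in\Mk$ be positive definite. Then $\Phi(x,t)=e^{\sqrt\mu\,t}\phi_0(x)$ satisfies $A:D_x^2\Phi+\Phi_{tt}\leq0$ in the viscosity sense, so it is superharmonic after a linear change of variables. Therefore $\phi_0\in L^1_{\rm loc}$ and $A:D^2\phi_0+\mu\phi_0\leq0$ as a distribution. By density this holds for all $A\in\Mk$, and we take for $\phi$ a mollification of $\phi_0$.
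\end{proof}

We average over projections by means of Gaussian matrices. Let $G$ and $\Gamma$ be random matrices of size $k\times N$ and $k\times k$, with independent standard Gaussian entries. For every frame $Q$, the matrix $GQ$ has the law of $\Gamma$. Put
$$
\mathfrak m=\E|\det\Gamma|,\qquad \mathfrak d=\E|\det\Gamma|^{\frac2k}
$$
and, for a compact or open set $E\subset\RN$,
$$
\Vk(E)=\frac1{\mathfrak m}\,\E|GE|,
$$
where $|GE|$ is the Lebesgue measure of $GE\subset\R^k$. By rotation invariance, $\Vk(E)$ is a constant multiple of the mean measure of the orthogonal projections of $E$ on $k$-planes. The normalization is such that $\Vk=\Hk$ on subsets of a $k$-plane. By Kubota's formula \cite{S}, $\Vk$ is the $k$-th intrinsic volume on convex bodies.

\begin{lemma}\label{gauss}
For every compact set $E$ one has $\Vk(E)\leq\Hk(E)$. Moreover $\sqrt k\,\mathfrak m^{1/k}\leq4\mathfrak d$.
\end{lemma}

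\begin{proof}
We may assume $\Hk(E)<\infty$. Then $E$ is the union of a rectifiable set $E_r$ and a purely unrectifiable one. By the Besicovitch-Federer theorem \cite[Theorem 18.1]{M}, the projection of the latter on almost every $k$-plane is null. If $Q_x$ is a tangent frame to $E_r$ at $x$, the area formula gives
\begin{equation}\label{area}
|GE|\leq\int_{E_r}|\det GQ_x|\,d\Hk(x)\qquad\text{almost surely}.
\end{equation}
Taking expectations, $\Vk(E)\leq\Hk(E_r)$.

By Gram-Schmidt, $(\det\Gamma)^2$ is a product of independent chi-square variables $\chi_1^2,\ldots,\chi_k^2$, so $\mathfrak m^2\leq k!$. Also $\E\log\chi_i^2=\log2+\Psi(i/2)$, where $\Psi$ is the digamma function. This equals $-1.27\ldots>-\log4$ for $i=1$, and it exceeds $\log(i-1)$ for $i\geq2$, since $\Psi(t)>\log(t-\frac12)$. By Jensen's inequality $\mathfrak d^k\geq(k-1)!/4$. It remains to check that $k^{k+2}\leq16^{k-1}k!$. This is an equality for $k=1$, and it follows by induction from $(1+\frac1k)^{k+2}<4e<16$.
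\end{proof}

\section{Construction of supersolutions}\label{super}

\subsection{Convex barriers}
We begin in $\R^k$.

\begin{lemma}\label{MA}
Let $0\leq g\in C_c(\R^k)$ and $\omega_kL^k>\int g^k$. There is a convex function $v\in C^\infty(\R^k)$ such that $|Dv|\leq L$ and $(\det D^2v)^{1/k}\geq g$ in $\R^k$.
\end{lemma}

\begin{proof}
Take an open ball $B$ containing the support of $g$, and $\delta>0$ such that $\tilde g=g+\delta\one_B$ satisfies $\int\tilde g^k=\omega_kL^k$. By Brenier's theorem \cite{B} there is a convex function $v_0$ on $B$ whose gradient pushes $\tilde g^kdy$ forward to the Lebesgue measure on the ball $\{|y|<L\}$. By \cite[Theorem 4.4]{Mc}, the density $H$ of the absolutely continuous part of $D^2v_0$ satisfies $\det H=\tilde g^k$ a.e. in $B$. We extend $v_0$ to $\R^k$ as the supremum of its supporting affine functions, which is convex and $L$-Lipschitz.

Let $v=v_0*\varrho$, where $\varrho$ is a mollifier. The singular part of $D^2v_0$ is nonnegative, so $D^2v\geq(H\one_B)*\varrho$. Since $\det^{1/k}$ is monotone and concave on nonnegative matrices, $(\det D^2v)^{1/k}\geq\tilde g*\varrho$. If the support of $\varrho$ is small, then $\tilde g*\varrho=g*\varrho+\delta\geq g$ on the support of $g$.
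\end{proof}

Let $f\geq0$ be upper semicontinuous with compact support in $\RN$. The role of the $L^k$ norm of $f$ will be played by the Choquet integral
$$
[f]_k=\left(\frac1{\omega_k}\int_0^\infty\Vk\big(\{f^k\geq t\}\big)\,dt\right)^{\frac1k}.
$$

\begin{theorem}\label{barrier}
For every such $f$ and every $L>\frac4k[f]_k$ there is a convex function $V\in C^\infty(\RN)$ such that
$$
|DV|\leq L\quad\text{and}\quad\Pmk(D^2V)\geq f\qquad\text{in }\RN.
$$
\end{theorem}

\begin{proof}
For $y\in\R^k$ set $f_G(y)=\sup\{f(x):Gx=y\}$, with $\sup\emptyset=0$. This function is upper semicontinuous in $(G,y)$ and has compact support in $y$. For $t>0$ we have $\{f_G^k\geq t\}=G\{f^k\geq t\}$, hence
\begin{equation}\label{layer}
\E\int_{\R^k}f_G^k\,dy=\mathfrak m\,\omega_k\,[f]_k^k.
\end{equation}

We first choose a barrier for $f_G$ which depends measurably on $G$. Fix $\varepsilon>0$. By separability there is a sequence $0\leq g_i\in C_c(\R^k)$ such that every nonnegative upper semicontinuous $g$ with compact support satisfies $g\leq g_i$ and $\int g_i^k<\int g^k+\varepsilon$ for some $i$. Let $i(G)$ be the first such index for $g=f_G$. It is a Borel function of $G$, because the set of those $G$ for which $f(x)\leq g_i(Gx)$ for all $x$ is closed. Define $L_i$ by $\omega_kL_i^k=\int g_i^k+\varepsilon$, and let $v_i$ be given by Lemma \ref{MA} for $g_i$ and $L_i$.

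Let $\mathcal G_n$ be the event $\{\|G\|\leq n,\ i(G)\leq n\}$, whose probability tends to $1$, and define
$$
V_n(x)=\E\left[\one_{\mathcal G_n}\,v_{i(G)}(Gx)\right].
$$
This function is smooth and convex. Given a frame $Q$, the inequality between the arithmetic and the geometric mean yields
\begin{align*}
\tr\left((GQ)^{\mathsf T}D^2v_{i(G)}(Gx)\,GQ\right)&\geq k|\det GQ|^{\frac2k}\left(\det D^2v_{i(G)}(Gx)\right)^{\frac1k}\\
&\geq k|\det GQ|^{\frac2k}f(x).
\end{align*}
The law of $GQ$ does not depend on $Q$. So, by the Cauchy-Schwarz inequality, $\E[\one_{\mathcal G_n}|\det GQ|^{2/k}]\geq\mathfrak d-\delta_n$, where $\delta_n\to0$ is independent of $Q$. In view of \eqref{repr},
$$
\Pmk(D^2V_n)\geq k(\mathfrak d-\delta_n)f\qquad\text{in }\RN.
$$
On the other hand $\E|Ge|^2=k$ for any unit vector $e$. Using $k\geq2$ and \eqref{layer},
\begin{equation}\label{grad}
\begin{split}
|\langle DV_n,e\rangle|&\leq\E\left[L_{i(G)}|Ge|\right]\leq\sqrt k\left(\E L_{i(G)}^2\right)^{\frac12}\\
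&\leq\sqrt k\left(\E L_{i(G)}^k\right)^{\frac1k}\leq\sqrt k\left(\mathfrak m[f]_k^k+\frac{2\varepsilon}{\omega_k}\right)^{\frac1k}.
\end{split}
\end{equation}
By Lemma \ref{gauss}, the function $V=V_n/(k(\mathfrak d-\delta_n))$ has the required properties when $\varepsilon$ is small and $n$ is large.
\end{proof}

\begin{corollary}[\textbf{ABP estimate}]\label{ABP}
Let $\Omega$ be a bounded open set and let $f$ be as above. If $u$ is upper semicontinuous in $\overline\Omega$ and $\Ppk(D^2u)\geq-f$ in $\Omega$ in the viscosity sense, then
$$
\max_{\overline\Omega}u\leq\max_{\partial\Omega}u+\frac4k\,[f]_k\diam\Omega.
$$
\end{corollary}

\begin{proof}
Let $L$ and $V$ be as in Theorem \ref{barrier} and let $\delta>0$. Since $\Ppk(-D^2V-2\delta I)\leq-f-2k\delta$, the function $u+V+\delta|x|^2$ has no local maximum in $\Omega$. The oscillation of $V$ in $\overline\Omega$ is at most $L\diam\Omega$, and we let $\delta\to0$ and $L\to\frac4k[f]_k$.
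\end{proof}

\subsection{The Faber-Krahn inequality}
In the next statement the lower bounds are $+\infty$ if $r=0$.

\begin{theorem}[\textbf{Faber-Krahn}]\label{FK}
Let $E\subset\RN$ be compact, or open and bounded, and define $r$ by $\omega_kr^k=\Vk(E)$. Then, for every $h\geq0$,
\begin{equation}\label{FK1}
\mu_{k,h}^+(E)\geq\frac14\left(\frac k{4r}-h\right)_+^2.
\end{equation}
If moreover $E$ is contained in an open ball of radius $R$ and $hR<k$, then
\begin{equation}\label{FK2}
\mu_{k,h}^+(E)\geq\frac{(k-hR)^2}{64}\left(\frac{\omega_k}{\Vk(E)}\right)^{\frac2k}.
\end{equation}
In particular \eqref{conj} and \eqref{introFK} hold.
\end{theorem}

\begin{proof}
Suppose that $V$ is smooth, with $|DV|\leq1$ and $\Pmk(D^2V)\geq\kappa>h$ in some open set. Let $t=(\kappa-h)/2$ and $\phi=e^{-tV}$. Then $D^2\phi=(t^2DV\otimes DV-tD^2V)\phi$, so in that set
\begin{equation}\label{exp}
\Ppk(D^2\phi)+h|D\phi|\leq(t^2-t\kappa+th)\phi=-\frac{(\kappa-h)^2}4\,\phi.
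\end{equation}

Let $h<\kappa<\kappa'<k/(4r)$. If $E$ is compact, Theorem \ref{barrier} applies with $f=\kappa'\one_E$ and $L=1$, since $[f]_k=\kappa'r$. By continuity $\Pmk(D^2V)>\kappa$ in a neighbourhood of $E$, and \eqref{exp} gives \eqref{FK1}. If $E$ is open we do the same on an exhaustion of $E$ by compact sets, with the normalization $V(0)=0$. Along a subsequence these $1$-Lipschitz functions converge locally uniformly, and \eqref{exp} passes to the limit in the viscosity sense.

If $E\subset B_R$ we may also use $V=|x|^2/(2R)$, for which $\kappa=k/R$. So, with $\kappa^*=\max\{k/(4r),k/R\}$,
$$
2\sqrt{\mu_{k,h}^+(E)}\geq\kappa^*-h\geq\left(1-\frac{hR}k\right)\kappa^*\geq\frac{k-hR}{4r}.
$$
This is \eqref{FK2}. The last assertion follows from Lemma \ref{gauss}.
\end{proof}

\begin{remark}
(a) Let $E$ be a closed $k$-dimensional disc of radius $r$. Restricting the functions of Lemma \ref{smooth} to the plane of $E$, we get $\mu_k^+(E)\leq\Lambda_kr^{-2}$. The test function $1-|x|^2$ gives $\Lambda_k\leq k(k+4)/2\leq3k^2/2$. So the constant in \eqref{introFK} cannot be improved by more than a factor $96$.

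(b) By \eqref{area}, only the rectifiable part of a set of finite measure matters. A purely unrectifiable compact set with $\Hk(E)<\infty$ has $\mu_{k,h}^+(E)=+\infty$.

(c) For compact sets Theorem \ref{FK} is also true when $k=1$, with $\mathcal H^1$ in place of $\mathcal V_1$. Indeed $k\geq2$ was used only in the second line of \eqref{grad}. For $k=1$ we have $\mathfrak d=1$, while \eqref{area} and Minkowski's inequality give $(\E|GE|^2)^{1/2}\leq\mathcal H^1(E)$. So the first line of \eqref{grad} suffices, and \eqref{conj} holds for all $1\leq k\leq N-1$.
\end{remark}

\section{Construction of stationary cones}\label{cones}

In this section $d\theta$ is the uniform probability measure on the unit sphere $\partial B_1$, and $\nabla$, $\nabla^2$, $\Delta$, $\dv$ are the operators of the sphere. We write $J=J_k$.

\subsection{A Rayleigh quotient}
We call a smooth symmetric $2$-tensor $S$ on the sphere \emph{admissible} if its trace $m$ is positive and
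$$
\dv S=0,\qquad 0\leq(k-1)S\leq mI.
$$

\begin{lemma}\label{ray}
Let $S$ be admissible and let $\Omega$ be a bounded open set. If $\psi\geq0$ is Lipschitz in $\RN$ and vanishes outside $\Omega$, then in polar coordinates
$$
\mu_k^+(\Omega)\iint m\psi^2r^{k-1}\,dr\,d\theta\leq\iint\left(m\psi_r^2+\frac{k-1}{r^2}\langle S\nabla\psi,\nabla\psi\rangle\right)r^{k-1}\,dr\,d\theta.
$$
\end{lemma}

\begin{proof}
Consider the locally integrable matrix field
$$
T(r\theta)=r^{k-N}\big(m(\theta)\,\theta\otimes\theta+(k-1)S(\theta)\big)
$$
and the weight $\bar m(r\theta)=r^{k-N}m(\theta)$. By admissibility $T/\bar m\in\Mk$. We claim that
\begin{equation}\label{stat}
\int_{\RN}T:DZ\,dx=0
\end{equation}
for every Lipschitz vector field $Z$ with compact support. By approximation we may take $Z$ smooth. Write $Z=p\,\theta+Y$ with $Y\perp\theta$. Then
$$
T:DZ=r^{k-N}\left(mp_r+\frac{k-1}r\big(mp+S:\nabla Y\big)\right).
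$$
The term $S:\nabla Y$ has zero integral on each sphere. What is left of the integral in \eqref{stat} is a multiple of $\iint m\,(r^{k-1}p)_r\,dr\,d\theta$, which vanishes because $k\geq2$.

Replacing $\psi$ by $(\psi-\varepsilon)_+$ and letting $\varepsilon\to0$, we may assume that the support of $\psi$ is compact in $\Omega$. Let $0\leq\mu<\mu_k^+(\Omega)$, let $\phi$ be given by Lemma \ref{smooth} near this support, and take $Z=\psi^2\xi$ with $\xi=D\phi/\phi$. Then
\begin{align*}
T:DZ&=\frac{\psi^2}\phi\,T:D^2\phi+2\psi\langle T\xi,D\psi\rangle-\psi^2\langle T\xi,\xi\rangle\\
&\leq-\mu\,\bar m\psi^2+\langle TD\psi,D\psi\rangle,
\end{align*}
and the lemma follows from \eqref{stat}.
\end{proof}

Identity \eqref{stat} says that $T$ comes from a stationary $k$-dimensional varifold, which is a cone. Convex bodies provide many of these. Let $u$ be a smooth function on the sphere such that
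$$
b=\nabla^2u+uI>0.
$$
Let $\sigma_j$ be the $j$-th elementary symmetric function of the eigenvalues, and set
$$
s_j=\binom{N-1}j^{-1}\sigma_j(b),\qquad S_j=\frac1{j+1}\,\frac{\partial s_{j+1}}{\partial b},
$$
for $0\leq j\leq N-1$ and $0\leq j\leq N-2$ respectively.

\begin{lemma}\label{newton}
One has $\dv S_j=0$, $\tr S_j=s_j$ and $S_j:b=s_{j+1}$. The tensor $S_j$ is admissible for $0\leq j\leq N-k$.
\end{lemma}

\begin{proof}
The tensor $\nabla b$ is totally symmetric, so the Newton tensors $S_j$ are divergence free by the classical computation of Reilly \cite{R}. In a basis which diagonalizes $b$, the tensor $S_j$ is diagonal with entries
$$
\frac1{N-1-j}\binom{N-1}j^{-1}\sigma_j(b|i),\qquad i=1,\ldots,N-1,
$$
where $b|i$ means that the $i$-th eigenvalue is omitted. Summing over $i$ gives $\tr S_j=s_j$, while $S_j:b=s_{j+1}$ is Euler's identity. Finally $0\leq\sigma_j(b|i)\leq\sigma_j(b)$, so $0\leq(N-1-j)S_j\leq s_jI$.
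\end{proof}

For the Laplacian only the constant tensor $S_0$ would be available. When $k<N$ we can also use $S_1$, whose density can be moved towards the directions in which the domain is longer. This is what reverses the inequality.

\subsection{The reversed inequality near the ball}
If $|\Omega|=|B_r|$, the Fraenkel asymmetry of $\Omega$ is $\cA(\Omega)=\min_x|\Omega\triangle B_r(x)|/|\Omega|$.

\begin{theorem}\label{local}
There are $\varepsilon_0,c>0$, depending only on $N$ and $k$, with the following property. If $\Omega$ is a bounded convex domain with $|\Omega|=|B_r|$ and $0<\cA(\Omega)\leq\varepsilon_0$, then
$$
\mu_k^+(\Omega)\leq\left(1-c\,\frac{\cA(\Omega)}{|\log\cA(\Omega)|}\right)\mu_k^+(B_r).
$$
\end{theorem}

The power of $\cA$ is optimal. For an ellipsoid close to $B_r$, comparison with the circumscribed ball gives $\mu_k^+(\Omega)\geq(1-C\cA(\Omega))\mu_k^+(B_r)$.

\begin{proof}
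We assume that $|\Omega|=|B_1|$ and that the centroid of $\Omega$ is the origin. Let $1+z(\theta)$ be the radial function of $\Omega$ and set
$$
\varepsilon=\max|z|,\qquad a=\int|z|\,d\theta.
$$
Convex sets which converge in measure to a ball also converge in the Hausdorff distance. So $\varepsilon$ and $a$ are as small as we wish if $\varepsilon_0$ is small. Since $\cA(\Omega)\leq Ca$, it is enough to prove that $\mu_k^+(\Omega)\leq\Lambda_k-ca/|\log a|$. All the constants below depend only on $N$ and $k$.

\smallskip
\emph{Step 1: estimates on $z$.} We claim that
\begin{equation}\label{z1}
\varepsilon\leq Ca^{\frac1N},\qquad\left|\int z\,d\theta\right|+\left|\int z\,\theta\,d\theta\right|\leq C\varepsilon a
\end{equation}
and
\begin{equation}\label{z2}
\int|\nabla z|^2\,d\theta\leq Ca|\log a|.
\end{equation}
The gauge $\|x\|=|x|/(1+z(x/|x|))$ of $\Omega$ is convex and $2$-Lipschitz, so $|\nabla z|\leq C$. Hence $|z|\geq\varepsilon/2$ on a cap of radius $c\varepsilon$, and $a\geq c\varepsilon^N$. The second part of \eqref{z1} follows by expanding the identities $\int(1+z)^Nd\theta=1$ and $\int(1+z)^{N+1}\theta\,d\theta=0$.

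For \eqref{z2} let $F(x)=\|x\|-|x|$ and $\Sigma=\{1<|x|<2\}$. Then $\int_{B_3}|F|\leq Ca$ and $c|\nabla z|\leq|DF|\leq3$. By the convexity of the gauge, for a.e. $x\in\Sigma$ and $0<s\leq\frac12$,
$$
F(x\pm se_i)\geq F(x)\pm s\,\partial_iF(x)-s^2.
$$
So $|F(x)|+|F(x+se_i)|+|F(x-se_i)|\geq s^2$ wherever $|\partial_iF(x)|\geq2s$. By Chebyshev's inequality
$$
\big|\{x\in\Sigma:|\partial_iF|\geq2s\}\big|\leq C\min\{1,as^{-2}\}.
$$
Enlarging $C$, this holds for $0<s\leq\frac32$. We multiply by $s$ and integrate to get \eqref{z2}.

\smallskip
\emph{Step 2: choice of the cone.} The function $z/\sqrt{z^2+a^2/4}$ has Lipschitz constant at most $C/a$, and its product with $z$ is at least $|z|-a/2$. Mollifying it, we find a smooth $\chi$ with
$$
|\chi|\leq1,\qquad|\nabla\chi|\leq\frac Ca,\qquad\int\chi z\,d\theta\geq\frac a3.
$$
The kernel of $\Delta+N-1$ consists of the linear functions. Let $\langle y,\theta\rangle$ be the projection of $\chi$ on this kernel, so that $|y|\leq N$, and let $w$ be the solution of
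$$
\Delta w+(N-1)w=\chi-\langle y,\theta\rangle
$$
which is orthogonal to it. By the $L^p$ theory $|w|\leq C$. The Schauder estimate for Dini continuous data \cite{W} bounds $\|w\|_{C^2}$ by a multiple of the sum of $\max|w|$, the maximum modulus of the right hand side, and $\int_0^1\omega(t)\,dt/t$, where $\omega$ is the modulus of continuity of the right hand side. Here $\omega(t)\leq C\min\{1,t/a\}$, hence $\|w\|_{C^2}\leq C|\log a|$.

Let $u=1+\sigma w$, with $\sigma=c_0/|\log a|$ and $c_0$ so small that $\frac12I\leq\nabla^2u+uI\leq2I$. Since $N-k\geq1$, the tensor $S=S_1$ associated with $u$ is admissible by Lemma \ref{newton}. Its trace is
$$
m=1+\frac\sigma{N-1}\big(\chi-\langle y,\theta\rangle\big)\in\left[\tfrac12,2\right].
$$
By \eqref{z1}, for small $a$,
\begin{equation}\label{gain}
\int mz\,d\theta\geq\frac{\sigma a}{3(N-1)}-C\varepsilon a\geq\frac{ca}{|\log a|}.
\end{equation}

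\smallskip
\emph{Step 3: the test function.} We deform the eigenfunction of the ball only in a thin layer. Let $\delta=\sqrt\varepsilon\leq\frac12$ and $\zeta(t)=(1-(1-t)/\delta)_+$. Since $|\zeta'z|\leq\frac12$, the map $t\mapsto r=t+\zeta(t)z(\theta)$ is bi-Lipschitz from $[0,1]$ onto $[0,1+z(\theta)]$. Define $\psi(r\theta)=J(t)$ in $\Omega$ and $\psi=0$ outside. Then
$$
\psi_r=\frac{J'}{1+\zeta'z},\qquad\nabla\psi=-\frac{J'\zeta\,\nabla z}{1+\zeta'z},
$$
and Lemma \ref{ray} gives
\begin{equation}\label{expand}
\big(\mu_k^+(\Omega)-\Lambda_k\big)\iint m\psi^2r^{k-1}dr\,d\theta\leq\int m\,\Phi(z)\,d\theta+C\delta\int|\nabla z|^2d\theta,
\end{equation}
where
$$
\Phi(s)=\int_0^1\left(\frac{(J')^2}{1+\zeta's}-\Lambda_kJ^2(1+\zeta's)\right)(t+\zeta s)^{k-1}\,dt.
$$
We have $\Phi(0)=0$. Also $|\Phi''(s)|\leq C/\delta$ for $|s|\leq\varepsilon$, because $|\zeta'|\leq1/\delta$ and $\zeta$ vanishes outside $[1-\delta,1]$. To compute $\Phi'(0)$ let $P=t^{k-1}((J')^2+\Lambda_kJ^2)$. The equation of $J$ gives $P'=-(k-1)t^{k-2}((J')^2-\Lambda_kJ^2)$, so
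$$
\Phi'(0)=-\int_0^1(\zeta'P+\zeta P')\,dt=-J'(1)^2<0.
$$
By \eqref{z1}, \eqref{z2} and \eqref{gain}, the right hand side of \eqref{expand} is at most
$$
-J'(1)^2\int mz\,d\theta+\frac{C\varepsilon a}\delta+C\delta a|\log a|\leq-\frac{ca}{|\log a|}+Ca^{1+\frac1{2N}}|\log a|.
$$
The first term dominates for small $a$. The double integral in \eqref{expand} is positive and bounded by $C$, so the proof is complete.
\end{proof}

\subsection{The reversed inequality for all convex domains}
We now use all the cones associated with the polar body. Set
$$
q=\frac{k-1}{k+1},\qquad\alpha=\sum_{i=1}^{N-k+1}(1-q^i),\qquad\gamma=\frac{2(N-\alpha)}\alpha.
$$
Since $\alpha>0$ and $N-\alpha\leq\frac32(k-1)$, we have $\gamma\leq C(k)/N$.

\begin{theorem}\label{global}
Let $\Omega$ be a convex domain with $|\Omega|=|B_r|$, contained in the ball of radius $R$ about its centroid. Then
$$
\mu_k^+(\Omega)\leq\left(\frac Rr\right)^\gamma\mu_k^+(B_r),
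$$
with equality if and only if $\Omega$ coincides with that ball.
\end{theorem}

The exponent has the right order. By \eqref{cyl} with $i=k-1$, the cylinders $\{|x'|<\rho,\ |x''|<1\}$ with $\rho\to0$ show that no exponent smaller than $2(k-1)/(N-k+1)$ is possible.

\begin{proof}
Assume that the centroid is the origin and that $R=1$. Let $u\geq1$ be the reciprocal of the radial function of $\Omega$, i.e. the support function of the polar body $\Omega^\circ$. We shall prove, using only that $0\in\Omega\subset B_1$, the inequality
\begin{equation}\label{polar}
\alpha\log\frac{\mu_k^+(\Omega)}{\Lambda_k}\leq2\log\frac{|\Omega^\circ|}{\omega_N}.
\end{equation}
Approximating $\Omega^\circ$ from outside, and so $\Omega$ from inside, we may suppose for this that $u$ is smooth and $b=\nabla^2u+uI>0$.

As in the bound of P\'olya and Szeg\H o for the Laplacian (see \cite{FrK}), we take $\psi(t\theta)=J(tu(\theta))$ in $\Omega$. We apply Lemma \ref{ray} with the tensor $S_j$ of this same function $u$, for $0\leq j\leq N-k$. The variables separate, and we get
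\begin{equation}\label{quot}
\frac{\mu_k^+(\Omega)}{\Lambda_k}\leq\frac{\int u^{-k}\big(s_ju^2+(k-1)\langle S_j\nabla u,\nabla u\rangle\big)\,d\theta}{\int u^{-k}s_j\,d\theta}=\frac{\int u^{1-k}s_{j+1}\,d\theta}{\int u^{-k}s_j\,d\theta}.
\end{equation}
The equality follows from $s_{j+1}=S_j:\nabla^2u+us_j$ and an integration by parts.

Let $W_j=\int s_j\,d\theta$ for $j\leq N-1$, and $W_N=\int us_{N-1}\,d\theta=|\Omega^\circ|/\omega_N$. Then $W_0=1$ and, again by parts, $\int us_j\,d\theta=W_{j+1}$ for every $j$. For $0\leq j\leq N-1$ consider the probability measure $\nu_j=s_j\,d\theta/W_j$ and the numbers
$$
y_j=\log\int u\,d\nu_j=\log\frac{W_{j+1}}{W_j},\qquad x_j=-\frac1{k-1}\log\int u^{1-k}\,d\nu_j.
$$
Since $u\geq1$, Jensen's inequality gives $0\leq x_j\leq y_j$ and $\int u^{-k}d\nu_j\geq e^{-kx_j}$. So \eqref{quot} implies
$$
\log\frac{\mu_k^+(\Omega)}{\Lambda_k}\leq y_j+kx_j-(k-1)x_{j+1},\qquad j=0,\ldots,N-k.
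$$
We multiply by $c_j=1-q^{j+1}$ and sum. These weights are increasing, $c_{-1}=0$ and $(k+1)c_j-(k-1)c_{j-1}=2$. Dropping the term in $x_{N-k+1}$, we obtain
\begin{align*}
\alpha\log\frac{\mu_k^+(\Omega)}{\Lambda_k}&\leq\sum_{j=0}^{N-k}\Big(c_jy_j+\big(kc_j-(k-1)c_{j-1}\big)x_j\Big)\\
&\leq2\sum_{j=0}^{N-k}y_j\leq2\sum_{j=0}^{N-1}y_j=2\log W_N,
\end{align*}
which is \eqref{polar}.

The Blaschke-Santal\'o inequality \cite[Chapter 10]{S} states that $|\Omega||\Omega^\circ|\leq\omega_N^2$ when the centroid is the origin, with equality only for ellipsoids. Together with \eqref{polar} it gives $\mu_k^+(\Omega)\leq\Lambda_kr^{-2N/\alpha}=\Lambda_kr^{-2-\gamma}$, as claimed. If equality holds, then $\Omega$ is an ellipsoid and the computation above applies to $\Omega$ itself. It forces $y_{N-1}=0$, i.e. $u\equiv1$.
\end{proof}

\subsection{Large dimension}
For fixed $k\geq2$ let
$$
\tau_k=\min_{1\leq i<k}\left(\frac{\Lambda_k}{\Lambda_{k-i}}\right)^{\frac1{2i}}>1.
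$$
For instance $\tau_2=1.53\ldots$

\begin{theorem}\label{highdim}
Let $1<\tau<\tau_k$. There is $C=C(k,\tau)$ such that, for every $N>k$ and every convex domain $\Omega\subset\RN$ with $|\Omega|=|B_r|$ and $\diam\Omega\leq2r\tau^N$,
$$
\mu_k^+(\Omega)\leq\left(1+\frac CN\right)\mu_k^+(B_r).
$$
If $\tau>\tau_k$ this fails, even with $1+o(1)$ in place of $1+C/N$.
\end{theorem}

\begin{proof}
We take $r=1$, and first show that a long direction lowers the index $k$. Let $D=\diam\Omega$ and let $e$ be the direction of a diameter. Then $\Omega$ contains a closed segment $I_0$ of length $D/2$ parallel to $e$, and it has a section $U$ orthogonal to $e$ with $|U|\geq\omega_N/D$. For $0<\eta<1$, the set $(1-\eta)\overline U+\eta I_0$ is a compact right cylinder in $\Omega$, of height $\ell=\eta D/2$.

Let $\mu$ and $\phi$ be as in Lemma \ref{smooth} near this cylinder, and put $\tilde\phi(x')=\int_0^\ell\phi(x',t)\sin(\pi t/\ell)\,dt$ in adapted coordinates. We use the matrices $A=\diag(A',1)$ with $A'\in\mathcal M_{k-1}$, and integrate by parts twice in $t$. The boundary terms have a favourable sign because $\phi>0$, so $A':D^2\tilde\phi+(\mu-\pi^2/\ell^2)\tilde\phi\leq0$. With $\eta=D^{-1/2}$ this gives
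\begin{equation}\label{slice}
\mu_k^+(\Omega)\leq\frac{\mu_{k-1}^+(U)}{(1-D^{-1/2})^2}+\frac{4\pi^2}D,
\end{equation}
where $U$ is regarded as a domain of $\R^{N-1}$.

Let $\Theta_k=\max_{0\leq i<k}\tau^{2i}\Lambda_{k-i}$. We claim that $\limsup\mu_k^+(\Omega)\leq\Theta_k$ along every sequence of convex domains with $N\to\infty$, $|\Omega|=\omega_N$ and $\limsup D^{1/N}\leq\tau$. For $k=1$ this follows from the inequality $\mu_1^+(\Omega)\leq\mu_1^+(B_1)$ of \cite{PRS}. Let $k\geq2$ and assume the claim for $k-1$. Passing to a subsequence, either $D$ is bounded or $D\to\infty$. In the first case the upper limit is at most $\Lambda_k$, by Theorem \ref{global}. In the second case define $\rho$ by $|U|=\omega_{N-1}\rho^{N-1}$. Then $\liminf\rho\geq1/\tau$, and the inductive hypothesis applies to $U/\rho$. By \eqref{slice},
\begin{equation}\label{long}
\limsup\mu_k^+(\Omega)\leq\tau^2\Theta_{k-1}=\max_{1\leq i<k}\tau^{2i}\Lambda_{k-i}\qquad\text{if }D\to\infty.
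\end{equation}
This proves the claim.

If $\tau<\tau_k$, the right hand side of \eqref{long} is smaller than $\Lambda_k$. For the domains of the statement, $D\to\infty$ forces $N\to\infty$. So there is $D_0=D_0(k,\tau)$ such that $\mu_k^+(\Omega)<\Lambda_k$ for those with $D\geq D_0$. For the others Theorem \ref{global} gives $\mu_k^+(\Omega)\leq D_0^\gamma\Lambda_k\leq(1+C/N)\Lambda_k$.

Finally let $\tau_k<\tau'<\tau$, and let $i$ realize the minimum which defines $\tau_k$. Consider $\Omega=\{|x'|<\rho,\ |x''|<(\tau')^N\}\subset\R^{N-i}\times\R^i$, with $\rho$ such that $|\Omega|=\omega_N$. As $N\to\infty$ we have $\rho\to(\tau')^{-i}$, and eventually $D\leq2\tau^N$. By \eqref{cyl}, $\liminf\mu_k^+(\Omega)\geq(\tau')^{2i}\Lambda_{k-i}>\Lambda_k$.
\end{proof}

\section{Application: the spectrum of bounded submanifolds}\label{appl}

Let $\varphi:M\to\RN$ be an isometric immersion, with bounded image, of a $k$-dimensional manifold which need not be complete. Let $\mathbf H$ be the trace of its second fundamental form. The \emph{limit set} $\lim\varphi$ consists of the limits of $\varphi(p_n)$, where $p_n$ is a sequence which leaves every compact subset of $M$. It is compact, and $M\setminus\varphi^{-1}(U)$ is compact for every open set $U\supset\lim\varphi$.

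Following \cite{BJM2}, we consider bounded domains $\Omega$ with the following property.
\begin{itemize}
\item[$(\mathrm C_h)$] There are $\sigma,\beta_0>0$ such that each $x\in\partial\Omega$ lies on a smooth hypersurface which does not meet $\Omega$ and whose second fundamental form $\II$ at $x$, for the normal pointing towards $\Omega$, satisfies
$$
\Pmk(\II)\geq h+\sigma,\qquad\mathcal P_{k-1}^-(\II)\geq-\beta_0.
$$
\end{itemize}

\begin{theorem}\label{spectrum}
Assume that $h=\sup_M|\mathbf H|<\infty$ and that one of the following holds:
\begin{itemize}
\item[(i)] $\Hk(\lim\varphi)=0$;
\item[(ii)] $\varphi(M)\subset\Omega$, where $\Omega$ satisfies $(\mathrm C_h)$, and $\Hk(\Omega\cap\lim\varphi)=0$.
\end{itemize}
Then the Friedrichs extension of $-\Delta_M$ has discrete spectrum.
\end{theorem}

This was conjectured in \cite{BJM2} under the additional assumption that $\varphi(M)$ lies in a domain of diameter less than $k/h$.

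\begin{proof}
Let $R=\diam\varphi(M)$ and fix $\kappa>h$. We shall find a Lipschitz function $w$ on $M$, with oscillation at most $R+1$, and a compact set $K\subset M$ such that
\begin{equation}\label{sub}
\Delta_Mw\geq\kappa-h\qquad\text{weakly in }M\setminus K.
\end{equation}
This suffices. Indeed $\phi=1+\sup w-w$ takes values in $[1,R+2]$. Testing \eqref{sub} with $\psi^2/\phi$, where $\psi\in C_c^\infty(M\setminus K)$, we get
$$
\frac{\kappa-h}{R+2}\int_M\psi^2\leq\int_M\left\langle\nabla\phi,\nabla\frac{\psi^2}\phi\right\rangle\leq\int_M|\nabla\psi|^2.
$$
By Persson's formula (see \cite[Section 3]{BJM2}), the bottom of the essential spectrum is the supremum over compact $K$ of the bottom of the Dirichlet spectrum of $M\setminus K$. Since $\kappa$ is arbitrary, the essential spectrum is empty.

To construct $w$ we use that, for $V$ smooth,
\begin{equation}\label{trace}
\Delta_M(V\circ\varphi)=\tr_{TM}D^2V+\langle\mathbf H,DV\rangle\geq\Pmk(D^2V)-h|DV|.
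\end{equation}
Let $E$ be compact with $\Hk(E)=0$. By Lemma \ref{gauss} we can apply Theorem \ref{barrier} with $f=2\kappa\one_E$ and $L=1$. We obtain a smooth, convex, $1$-Lipschitz function $V$ and an open set $U\supset E$ such that
\begin{equation}\label{two}
\Delta_M(V\circ\varphi)\geq-h\ \text{ in }M,\qquad\Delta_M(V\circ\varphi)\geq\kappa-h\ \text{ in }\varphi^{-1}(U).
\end{equation}
In case (i) we take $E=\lim\varphi$ and $w=V\circ\varphi$.

In case (ii) let $d=\dist(\cdot,\RN\setminus\Omega)$ and $Y=e^{-\beta d}$, with
$$
\beta=\max\{\beta_0+h+\sigma,\ e\kappa/\sigma\}.
$$
Given $y\in\Omega$, let $x\in\partial\Omega$ be a nearest point, and choose coordinates with $x=0$ and $y=d(y)e_N$. The hypersurface given by $(\mathrm C_h)$ at $x$ does not meet the ball $B_{d(y)}(y)$. So near $x$ it is a graph $\xi_N=g(\xi')$, with $Dg(0)=0$ and $D^2g(0)=\II$. The points of this graph are outside $\Omega$, hence $d(\xi)\leq\xi_N-g(\xi')$ for $\xi$ near $y$, with equality at $y$. Thus the smooth function $\underline Y(\xi)=e^{-\beta(\xi_N-g(\xi'))}$ touches $Y$ from below at $y$. At that point $|D\underline Y|=\beta Y$ and $D^2\underline Y=\beta Y\diag(\II,\beta)$, so
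$$
\Pmk(D^2\underline Y)=\beta Y\min\big\{\Pmk(\II),\ \mathcal P_{k-1}^-(\II)+\beta\big\}\geq\beta Y(h+\sigma).
$$
By \eqref{trace}, $\Delta_M(Y\circ\varphi)\geq\beta\sigma\,Y\circ\varphi$ in $M$ in the viscosity sense, and therefore weakly \cite{I}. The right hand side is positive, and it is at least $\kappa$ where $d\circ\varphi<1/\beta$.

We now take $E=\lim\varphi\cap\{d\geq1/\beta\}$ in \eqref{two}, and $w=(V+Y)\circ\varphi$. Then $\Delta_Mw\geq\kappa-h$ on the preimage of $U\cup\{d<1/\beta\}$. This open set contains $\lim\varphi$, so \eqref{sub} holds.
\end{proof}

\begin{remark}
The proof only uses that $\Vk$ vanishes on the compact subsets of $\lim\varphi$, respectively of $\Omega\cap\lim\varphi$. So the conclusion also holds if this set is purely unrectifiable with finite measure $\Hk$. Finite measure alone is not enough. The universal covering of the flat domain $\{1<x_1^2+x_2^2<4\}\times(0,1)^{k-2}\subset\R^k$ is a bounded minimal immersion whose limit set has finite measure $\Hk$. It contains infinitely many disjoint isometric balls, so its spectrum is not discrete.
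\end{remark}

\end{document}
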